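\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CCC}{\mathcal C}
\newcommand{\HHH}{\mathcal H}
\newcommand{\TTT}{\mathcal T}
\newcommand{\UUU}{\mathcal U}
\newcommand{\XXX}{\mathcal X}
\newcommand{\YMH}{\mathcal{YMH}}
\newcommand{\imag}{\mathbf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\title[Compactness for twisted holomorphic maps]
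{A short proof of the compactness theorem for twisted holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera and Tian proved that a sequence of stable twisted
holomorphic maps to a compact Hamiltonian $S^1$-manifold, with fixed genus
and number of marked points and with bounded energy, has a subsequence
which converges without loss of energy. We give a short proof. All bubbles
are found in one step, by a covering argument applied to the energy
measure. All necks are treated by one differential inequality, whatever
their holonomy. The chains of gradient lines at the nodes come from the
Arzel\`a--Ascoli theorem, by means of a Lipschitz function which bounds
the length of approximate gradient lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a compact symplectic manifold with an effective Hamiltonian
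action of $S^1$, moment map $\mu:X\to\imag\RR$, and an invariant
compatible almost complex structure $I$. Write $\XXX$ for the vector field
generating the action, $F$ for the fixed point set, $H:=-\imag\mu$ and
$V:=\nabla H=I\XXX$. Fix $c\in\imag\RR$. On a complex curve with an area
form $v$, a twisted holomorphic map is a principal $S^1$ bundle $P$ with a
connection $A$ and a section $\phi$ of $P\times_{S^1}X$ such that
\begin{equation}\label{eq:main}
\ov\partial_A\phi=0,\qquad F_A=(c-\mu(\phi))\,v.
\end{equation}
Take a holomorphic coordinate $t+\imag\theta$ and a trivialisation of $P$.
Write $v=f\,dt\wedge d\theta$, $d_A=d+\imag\alpha$ and
$d_\alpha\phi=d\phi+\alpha\XXX(\phi)
=\nabla_t\phi\,dt+\nabla_\theta\phi\,d\theta$. The equations become
\begin{equation}\label{eq:pair}
\nabla_t\phi+I\nabla_\theta\phi=0,\qquad
d\alpha=\kappa\,dt\wedge d\theta,\qquad \kappa:=f\,(-\imag c-H(\phi)).
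\end{equation}
We call a solution $(\alpha,\phi)$ a {\bf pair with density $f$}, and we
allow $f$ to vanish. Its {\bf energy} is the conformally invariant
integral $\int|d_\alpha\phi|^2$.

Mundet i Riera and Tian \cite{MT} compactified the space of twisted
holomorphic maps when the curve varies in the Deligne--Mumford space. They
found two phenomena which are absent from Gromov's compactness theorem.
Bubbles around which $A$ has holonomy can have arbitrarily small energy,
and a long neck can converge to a chain of gradient lines of $H$. The
purpose of this paper is to derive their theorem from three statements,
each with a proof of at most about a page.

\subsection{}
The first statement concerns cylinders. Let $J\subset\RR$ be a closed
interval, bounded or not, and put
$\tau(t):=\dist(t,\partial J)\in[0,\infty]$. A pair on $J\times S^1$ is
{\bf balanced with residue} $\lambda'\in\RR$ if $\alpha=a\,d\theta$, where
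$a=\lambda'$ on the middle circle if $J$ is bounded, and $a\to\lambda'$ at
the infinite ends otherwise.

\begin{theorem}\label{thm:cyl}
For any $\lambda\in\RR$ there are positive numbers
$\epsilon=\epsilon(\lambda)$, $\sigma$ and $K$ with the following
property. Let $(\alpha,\phi)$ be a balanced pair on a cylinder
$J\times S^1$, with residue $\lambda+l$ and density $f$, such that
$$|l|\le\epsilon,\qquad |d_\alpha\phi|\le\epsilon,\qquad
|f|+|df|\le e^{-\tau}.$$
Then for every $\Delta\ge1$
\begin{equation}\label{eq:cyl}
\sup_{\substack{\tau(t)\ge\Delta\\ 0\le\theta\le2\pi}}
\dist\bigl(e^{\imag\lambda\theta}\phi(t,\theta),\phi(t,0)\bigr)
+\int_{\tau\ge\Delta}\sup_\theta|\partial_t\phi+lV(\phi)|\,dt
\le Ke^{-\sigma\Delta}.
\end{equation}
In particular the left hand side vanishes if $J=\RR$.
\end{theorem}

This takes the place of the cylinder estimates of \cite[\S\S10--11]{MT},
on which Xu's extension to bordered curves \cite{Xu} also relies. There
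the argument depends on the type of holonomy, and in the harder case it
follows the centres of mass of the loops $\phi(t,\cdot)$. Here each line
$t\mapsto\phi(t,\theta)$ is itself an approximate gradient line.

The method of proof is known. It is the convexity of the angular energy,
used for harmonic maps by Parker \cite{Par} and by Lin and Wang \cite{LW}.
Song \cite{So} and Chen and Song \cite{CS} adapted it to
Yang--Mills--Higgs fields, using an equivariant embedding and a twisted
Poincar\'e inequality, and \cite{So} includes an application to necks of
twisted holomorphic maps. The device of differentiating with the limit
connection, rather than the given one, is used in \cite{CS}. The case
$J=\RR$ is close to the theorem that Floer cylinders of a small autonomous
Hamiltonian are gradient lines \cite{SZ}.

\subsection{}
By a {\bf path} we mean a continuous map from a compact interval to $X$,
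up to monotone reparametrisation. A sequence of paths {\bf converges} if
it does so uniformly for some parametrisations. A {\bf descending chain}
is a path which either is constant (we then call it {\bf degenerate}), or
meets $F$ finitely many times and elsewhere follows integral curves of
$-V$. A {\bf chain} is a descending chain traversed in either direction.
A path $\gamma$ is {\bf $\eta$-descending} if, outside a finite set of
parameters, it is $C^1$ and
$$\gamma'=-\beta V(\gamma)+e,\qquad \beta\ge0\text{ continuous},\qquad
\int|e|\le\eta.$$

\begin{theorem}\label{thm:paths}
If $\gamma_u$ is $\eta_u$-descending and $\eta_u\to0$, then the lengths of
the paths $\gamma_u$ are bounded, and a subsequence converges to a
descending chain.
\end{theorem}

The corresponding result \cite[Theorem 12.1]{MT} assumes an exponential
bound on the error. The difficulty is to prevent the paths from drifting
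along $F$. We do it with a Lipschitz function $L$ satisfying
$dL(V)\ge|V|$. Bounding length by the variation of a function is
\L ojasiewicz's idea \cite{Lo}. His function would be the square root of
the difference between $H$ and a critical value, which is not Lipschitz
near a saddle and so does not tolerate the error $e$.

\subsection{}
The third statement replaces the successive extraction of bubbles. Let
$\DD_r\subset\CC$ be the open disc of radius $r$, and $\DD=\DD_1$.

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be a Riemann surface all of whose components are covered by
$\DD$, let $m$ be a finite measure on $\Sigma$ with continuous density,
and let $\hbar>0$. There is a set $\bw\subset\Sigma$ of at most
$m(\Sigma)/\hbar$ points such that $m(j(\DD_{1/20}))\le\hbar$ for every
injective holomorphic map $j:\DD\to\Sigma\setminus\bw$.
\end{lemma}

We add these points to the marked points and take a Deligne--Mumford
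limit. The energy measures then converge to a measure without atoms. A
smallest set of added points with this last property gives a stable limit.

Producing bubbles by adding marked points is standard. In \cite{FO,MT}
they are added a few at a time. In Gromov's argument, as presented in
\cite{Hu}, they are chosen at once as a net, whose size is bounded by the
monotonicity of area; see also \cite{Sw} for a quantitative treatment in
genus zero. Lemma \ref{lem:cover} combines Vitali's selection of balls
with Koebe's distortion theorem, and it involves no equation.

\subsection{}
We can now state the result, which is Theorem 9.1 of \cite{MT}. The
definitions are recalled in Section \ref{s:def}.

\begin{theorem}[Mundet i Riera--Tian]\label{thm:main}
Let $g,n\ge0$ satisfy $2g+n\ge3$, and let $c\in\imag\RR$ and $E_0>0$. Any
sequence $\{\CCC_u\}$ of $c$-stable twisted holomorphic maps of genus $g$
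with $n$ marked points and $\YMH_c(\CCC_u)\le E_0$ has a subsequence whose
isomorphism classes converge to that of a $c$-stable twisted holomorphic
map $\CCC$. Along this subsequence $\YMH_c(\CCC_u)\to\YMH_c(\CCC)$.
\end{theorem}

The curves of the $\CCC_u$ may be nodal and may carry chains. Old nodes,
new nodes and marked points are handled together. We need no previous
bound on the number of bubbles, and the convergence of $\YMH_c$ needs no
topological formula, so that orbibundles and equivariant cohomology do not
appear. From \cite{MT} we take only definitions. Besides elementary
analysis and linear elliptic estimates, we use the following results, each
stated where it is needed: Deligne--Mumford compactness, the equivariant
embedding theorem, the lower bound for the energy of holomorphic planes,
the Morse--Bott property of $H$, and Koebe's theorem.

\subsection{Contents}
Section \ref{s:local} contains the standard local estimates and Section
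\ref{s:def} the definitions. In Section \ref{s:main} we prove Theorem
\ref{thm:main}, assuming the three statements above. These are proved in
Sections \ref{s:cyl}, \ref{s:paths} and \ref{s:cover}, which do not depend
on Sections \ref{s:def} and \ref{s:main}.

\subsection{Notation}
Our residues are real, while those of \cite{MT} are imaginary. We put
$X^\lambda:=\{x\mid e^{2\pi\imag\lambda}x=x\}$ and call $\lambda$
{\bf critical} if $X^\lambda\ne F$. Cylinders carry the metric
$dt^2+d\theta^2$, with $\theta\in\RR/2\pi\ZZ$. They are oriented so that
$t+\imag\theta$ is holomorphic; thus $l>0$ corresponds to the downward
flow. The letter $K$ denotes constants which may change from line to line.
We do not relabel subsequences. Numbered references to \cite{MT} are to
the arXiv text.

\section{Local estimates for pairs}\label{s:local}

\subsection{A second order equation}
A compact $S^1$-manifold embeds equivariantly in a finite dimensional
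orthogonal representation \cite{Mo,Pal}. So we assume that $X\subset\EE$,
where $e^{\imag s}$ acts on the Euclidean space $\EE$ as $e^{sW}$. The
endomorphism $W$ is skew with eigenvalues in $\imag\ZZ$, and $\XXX(x)=Wx$.
The Euclidean norm and distance on $X$ are equivalent to the Riemannian
ones. A critical $\lambda$ satisfies $q\lambda\in\ZZ$ for some nonzero
eigenvalue $\imag q$ of $W$. Hence the critical residues have no
accumulation point.

Any operator of the form $\nabla=\partial+bW$, with $b$ a real function,
acts on $\EE$-valued functions. For an equivariant map $\Phi$ it obeys the
chain rule $\nabla(\Phi(\zeta))=d\Phi(\nabla\zeta)$, because
$d\Phi_\zeta(W\zeta)=W\Phi(\zeta)$. The operators $\nabla_t,\nabla_\theta$
have this form, and $[\nabla_t,\nabla_\theta]=\kappa W$. Extend $I_x$ to
$\EE$ by zero on the normal space. Apply $\nabla_t$ to
$\nabla_t\phi=-I\nabla_\theta\phi$, apply $\nabla_\theta$ to
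$\nabla_\theta\phi=I\nabla_t\phi$, and add. This gives
\begin{equation}\label{eq:second}
\nabla_t^2\phi+\nabla_\theta^2\phi=Q(\phi,\nabla_t\phi)-\kappa V(\phi).
\end{equation}
Here $Q(x,\zeta):=dI_x(I_x\zeta)\zeta-dI_x(\zeta^\top)I_x\zeta$, with
$\zeta^\top$ the tangential part of $\zeta$. The map $Q:X\times\EE\to\EE$
is smooth, equivariant, and quadratic in $\zeta$.

\subsection{Pairs of small energy}
There is $\hbar_0>0$ such that any $I$-holomorphic map $\CC\to X$ of
energy at most $\hbar_0$ is constant. (Let the radius tend to infinity in
the mean value inequality \cite[Lemma 4.3.1]{MS}.)

\begin{lemma}\label{lem:local}
Let $(\alpha_u,\phi_u)$ be pairs on a disc, of energy at most $\hbar_0$
and with uniformly bounded densities $f_u$. After gauge transformations
and along a subsequence, $\alpha_u$ converges in $C^0_{\rm loc}$ and
$\phi_u$ in $C^1_{\rm loc}$. If the $f_u$ are bounded in
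$C^\infty_{\rm loc}$, the convergence is in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
On a disc a connection is determined up to gauge by its curvature. So we
can take $\alpha_u=*dh_u$, where $h_u$ is the Newtonian potential of
$\kappa_u$. Then $d^*\alpha_u=0$, and $\alpha_u$ is bounded in $W^{1,4}$
and hence in $C^0$.

Suppose that $|d_{\alpha_u}\phi_u|$ is locally uniformly bounded. By
\eqref{eq:second} so is the Laplacian of $\phi_u$. Thus $\phi_u$ is
bounded in $W^{2,4}_{\rm loc}$, which gives the first assertion. For the
second, a local $W^{k,4}$ bound on $\phi_u$ with $k\ge2$ gives a
$W^{k+1,4}$ bound on $\alpha_u$ by \eqref{eq:pair}, and then one on
$\phi_u$ by \eqref{eq:second}.

If there is no such gradient bound, then on some smaller closed disc
$\{|z|\le r\}$ the maximum of $(r-|z|)|d_{\alpha_u}\phi_u(z)|$ tends to
infinity along a subsequence. Let it be attained at $z_u$, and dilate
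about $z_u$ by the factor $|d_{\alpha_u}\phi_u(z_u)|$. We get pairs on
discs exhausting $\CC$, with $|d_\alpha\phi|\le2$ and
$|d_\alpha\phi(0)|=1$, whose connection forms and densities tend to zero
uniformly. By the previous paragraph a subsequence converges to a
nonconstant holomorphic plane of energy at most $\hbar_0$. This is
impossible.
\end{proof}

Applying the lemma to sequences whose energy tends to zero, we obtain:

\begin{corollary}\label{cor:eps}
For any $\epsilon>0$ there is $\hbar(\epsilon)\in(0,\hbar_0]$ such that a
pair on $\DD_{1/20}$ with $|f|\le1$ and energy at most $\hbar(\epsilon)$
satisfies $|d_\alpha\phi(0)|\le\epsilon$.
\end{corollary}

\subsection{Balanced trivialisations and limits at punctures}
Consider a pair on $J\times S^1$ with $|d_\alpha\phi|\le K$ and
$|f|+|df|\le Ke^{-\tau}$. Since $H$ is invariant we have
$\partial_\theta H(\phi)=dH(\nabla_\theta\phi)$, so
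$|\kappa|+|\partial_\theta\kappa|\le Ke^{-\tau}$. Parallel transport along
the lines $\theta=\text{const}$ gives a gauge in which
$\alpha=a\,d\theta$ and $\partial_ta=\kappa$. In particular $a(t,\cdot)$
converges in $C^1$ at an infinite end. A further gauge transformation,
depending only on $\theta$, makes the pair balanced. (On a half cylinder
it is at least $C^2$, which is all we use.) The residue $\lambda'$ can be
changed by any integer, and it determines the balanced trivialisation up
to a constant. Integrating from the middle or from infinity gives
\begin{equation}\label{eq:gauge}
|a-\lambda'|+|da|\le Ke^{-\tau}.
\end{equation}
The bound on $|a-\lambda'|$ does not depend on the one for
$|d_\alpha\phi|$.

\begin{corollary}\label{cor:end}
A pair of finite energy on $[0,\infty)\times S^1$ with
$|f|+|df|\le Ke^{-2t}$ has bounded $|d_\alpha\phi|$, and so can be
balanced. If the residue is $\lambda$, there is $x\in X^\lambda$ such that
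$\phi(t,\theta)\to e^{-\imag\lambda\theta}x$ uniformly as $t\to\infty$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:eps}, $|d_\alpha\phi|\to0$ as $t\to\infty$. So
Theorem \ref{thm:cyl} applies with $l=0$ on $[T,\infty)\times S^1$ for big
$T$. The integral in \eqref{eq:cyl} shows that $\phi(t,0)$ has a limit
$x$. The supremum gives the uniform convergence and, taking $\theta=2\pi$,
that $x\in X^\lambda$.
\end{proof}

\section{Stable twisted holomorphic maps and their convergence}
\label{s:def}

\subsection{The objects}
We recall \cite[\S5]{MT}. Fix a smooth orbifold metric $\nu$ on the
universal curve over $\ov{\mathcal M}_{g,n}$, conformal and of area one on
the fibres. Let $(C,\bx)$ be a compact connected nodal curve of genus $g$
with $n$ marked points, each labelled as critical or generic. Nodes and
marked points are called {\bf exceptional}, and $C^*$ denotes their
complement. The components contracted by the stabilisation $C\to C^{\st}$
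are the {\bf bubbles}, and the others are {\bf principal}. Let $v$ be the
pullback to $C$ of the area form of $\nu$ on $C^{\st}$. It vanishes on the
bubbles, where \eqref{eq:main} therefore makes $A$ flat.

Let $(P,A,\phi)$ be a solution of \eqref{eq:main} on $C^*$ of finite
energy. At a puncture $y$ of $C^*$ take a coordinate
$z=e^{-t-\imag\theta}$. Radial parallel transport defines a bundle with
connection $(P_y,A_y)$ on the circle $S_y$ of directions at $y$. By
Corollary \ref{cor:end}, $\phi$ has a limit $\phi_y$ there, and in a
balanced trivialisation
$$A_y=d+\imag\lambda\,d\theta,\qquad
\phi_y(\theta)=e^{-\imag\lambda\theta}\phi_y(0),\qquad
\phi_y(0)\in X^\lambda.$$
Hence $\mu(\phi)$ and $F_A$ extend continuously to $y$. So $A$ is
automatically meromorphic at $y$ in the sense of \cite{MT}.

A {\bf $c$-stable twisted holomorphic map} $\CCC$ consists of $(C,\bx)$,
such a solution, and the data in (1) and (2) below, subject to (3) and
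(4).
\begin{enumerate}
\item At each node, with branches $y,y'$, {\bf gluing data}: an
orientation reversing isometry $S_y\to S_{y'}$, lifted to an isomorphism
$(P_y,A_y)\to(P_{y'},A_{y'})$.
\item At each node and each generic marked point, a covariantly constant
family of chains over $S_y$. In a balanced trivialisation it has the form
$e^{-\imag\lambda\theta}\TTT$, where $\TTT$ is a chain in $X^\lambda$. The
family starts at $\phi_y$. At a node it ends at $\phi_{y'}$, read through
the gluing data, and at a marked point it ends in $F$.
\item The residue at a critical marked point is critical
\cite[\S5.6]{MT}. We attach to such a point the degenerate chain
$\phi_y(0)$.
\item {\bf Stability}: every bubble with fewer than three exceptional
points has positive energy.
\end{enumerate}
If $\lambda$ is not critical then $X^\lambda=F$, so the chain in (2) is
degenerate. The Yang--Mills--Higgs functional is
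$\|d_A\phi\|_{L^2}^2+\|F_A\|_{L^2}^2+\|\mu(\phi)-c\|_{L^2}^2$, the last
two norms being taken on the principal components. By \eqref{eq:main},
\begin{equation}\label{eq:YMH}
\YMH_c(\CCC)=\int_{C^*}|d_A\phi|^2+2\int_{C^*}|\mu(\phi)-c|^2\,v.
\end{equation}
A flat connection on $\CC$ is trivial. So stability implies that
\begin{equation}\label{eq:leaf}
\text{a bubble with only one exceptional point has energy }>\hbar_0.
\end{equation}

\subsection{Markings}
We use Deligne--Mumford compactness in the following form
\cite{DM,Kn}, \cite[Chapters X--XII]{ACG}. Given a sequence of stable
marked curves of a fixed type, a subsequence can be identified with
fibres, over points tending to $0$, of the Kuranishi family
$\UUU\to\mathcal B$ of a stable curve, which is the fibre over $0$. We
then say that the subsequence converges to that curve. The map
$\UUU\to\mathcal B$ is a proper holomorphic map of complex manifolds, and
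the marked points are holomorphic sections. It is a submersion except at
the nodes, near which it has the form $(z,z',b)\mapsto(zz',b)$. Forgetting
some marked points and stabilising is realised by a holomorphic map of
Kuranishi families. These families are the orbifold charts of the
universal curve.

A {\bf marking} of a sequence $\{\CCC_u\}$ consists of lists
$\bw_u\subset C_u^*$ of distinct {\bf auxiliary points}, all of the same
length, such that the stabilisations $\ov C_u$ of
$(C_u,\bx_u\cup\bw_u)$ converge to a stable curve $(C,\bx\cup\bw)$. It
comes with maps $\pi_u:C_u\to\ov C_u\subset\UUU$. Auxiliary points do not
count as exceptional.

The marking is {\bf admissible} if $\pi_u$ contracts no bubble with only
one exceptional point. In that case every nontrivial fibre of $\pi_u$ is a
string of bubbles, each with exactly two exceptional points and no
auxiliary point, and it lies over a node or a point of $\bx_u$. Indeed,
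such a fibre is a tree of $k$ spheres which carries at most two attaching,
marked or auxiliary points in all. So its components have at most
$2(k-1)+2$ exceptional points in total, and admissibility forces equality.

Choose disjoint coordinate neighbourhoods $\{|z|,|z'|\le1\}$ of the nodes
of $C$ in $\UUU$, and $\{|z|\le1\}$ of the points of $\bx\cup\bw$, with
$z=0$ on the corresponding section. Trivialise the rest of the family
smoothly and compatibly with these coordinates. For an admissible marking
this gives embeddings $\iota_u$ of larger and larger compact subsets of
$C^*$ in $C_u^*$. They preserve $z$ and $z'$ and converge smoothly to the
inclusion in $\UUU$. This is the description of convergent curves used in
\cite[\S6.3]{MT}.

\subsection{Necks}
Fix an admissible marking, and let $p$ be a node of $C$ or a point of
$\bx\cup\bw$. The {\bf neck} $N_u$ at $p$ is the part of
$C_u^*\setminus\bw_u$ which lies over the chosen neighbourhood of $p$. Put
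$z=e^{-t-\imag\theta}$.

If $p$ is a node which is smoothed in $\ov C_u$, then
$N_u=[0,T_u]\times S^1$ with $T_u=-\log|zz'|$. Otherwise we put
$T_u=\infty$. In that case the {\bf pieces} of $N_u$ are
$[0,\infty)\times S^1$, then any number of contracted bubbles
$\RR\times S^1$, and finally $(-\infty,0]\times S^1$ if $p$ is a node. We
rotate the successive pieces so that the gluing data of $\CCC_u$ preserve
$\theta$. When $p$ is a node, the angle $\theta'=-\arg z'$ equals
$\vartheta_u-\theta$ on the last piece, for some constant $\vartheta_u$.

The function $\tau$ is defined on each piece, and we put
$N_u(\Delta):=\{\tau\ge\Delta\}$. The densities on the necks satisfy
\begin{equation}\label{eq:density}
|f_u|+|df_u|\le Ke^{-2\tau}
\end{equation}
with $K$ independent of $u$. On bubbles this holds because $f_u=0$.
Elsewhere $f_u=\tilde\nu(\partial_t,\partial_t)$, where $\tilde\nu$ is the
smooth tensor on $\UUU$ obtained by pulling back $\nu$. Since $\partial_t$
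and $\partial_\theta$ are linear vector fields in $(z,z')$, both $f_u$ and
its derivatives along them are $O(|z|^2+|z'|^2)$.

A {\bf balanced trivialisation} over $N_u$ is one which is balanced on
each piece and in which the gluing data of $\CCC_u$ are the identity. It
is constructed one piece after another, and all pieces have the same
residue $\lambda_u$. It determines a path $\Gamma_u(\Delta)$ in $X$:
follow $t\mapsto\phi_u(t,0)$ along the successive pieces of $N_u(\Delta)$,
inserting the chains of $\CCC_u$ at the nodes between them, and at the
final marked point if there is one.

\subsection{Convergence}\label{ss:conv}
We say that $[\CCC_u]\to[\CCC]$ if there is an admissible marking whose
limit, without $\bw$, is the marked curve of $\CCC$, and the following
conditions hold.
\begin{enumerate}
\item[(C1)] There are isomorphisms $\rho_u:P\to\iota_u^*P_u$, over an
exhaustion of $C^*$, such that $\rho_u^*(A_u,\phi_u)\to(A,\phi)$ in
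$C^\infty_{\rm loc}$.
\item[(C2)] At each exceptional point $p$ of $C$ the necks have balanced
trivialisations, with $\lambda_u\to\lambda$, which converge through
$\rho_u$, locally uniformly on each branch, to balanced trivialisations of
$P$. If $p$ is a node then $\vartheta_u\to\vartheta$, and the gluing data
of $\CCC$ are $\theta'=\vartheta-\theta$, lifted by the identity.
\item[(C3)] Let $\TTT$ be the chain of $\CCC$ at $p$ in this
trivialisation, and $l_u:=\lambda_u-\lambda$. There are
$\Delta_u\to\infty$ such that:
\begin{enumerate}
\item[(a)] the image in $X/S^1$ of each component of
$N_u(\Delta)\setminus N_u(\Delta_u)$ has a diameter which tends to zero
when we take $\limsup_{u\to\infty}$ and then let $\Delta\to\infty$;
\item[(b)] the left hand side of \eqref{eq:cyl}, for $\phi_u$ and $l_u$
and taken over all of $N_u(\Delta_u)$, tends to zero;
\item[(c)] the paths $\Gamma_u(\Delta_u)$ converge to $\TTT$.
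\end{enumerate}
\end{enumerate}

In \cite[\S6.5]{MT} convergence is written out only when the curves $C_u$
are smooth and their chains are degenerate. We check in Section
\ref{ss:compare} that in this case our subsequence meets the conditions
given there. For the general case we follow \cite[\S9.7]{MT}: old bubbles
whose energy disappears are collapsed, and their images become part of the
limit chain.

\section{Proof of the compactness theorem}\label{s:main}

Let $\{\CCC_u\}$ be as in Theorem \ref{thm:main}. We may assume that the
labels of the marked points do not depend on $u$. Given a marking, let
$m_u$ be the image under $\pi_u$ of the energy measure of $\CCC_u$. These
measures have mass at most $E_0$ and are supported in a fixed compact
subset of $\UUU$. So a subsequence converges weakly to a measure $m$ on
$C$, and the masses converge. We call the marking {\bf diffuse} if
$m_u\to m$ and $m$ has no atoms. We first construct a diffuse marking, and
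then read off the limit from it.

\subsection{Estimates on the necks}

\begin{lemma}\label{lem:neck}
Consider the necks at a point $p$ for an admissible marking, in balanced
trivialisations with $\lambda_u=\lambda+l_u\to\lambda$. Suppose that
$|d_{A_u}\phi_u|\le\epsilon(\lambda)$ on $N_u(\Delta_0)$ for some
$\Delta_0$ and all big $u$. Then the following hold for big $u$ and
$\Delta$, with $K$ independent of both.
\begin{enumerate}
\item The estimate \eqref{eq:cyl} holds over all of $N_u(\Delta)$, with
$l=l_u$.
\item If $l_u\ne0$, all chains of $\CCC_u$ along the neck are degenerate.
If $l_u=0$, the neck contains no contracted bubble, and so it carries at
most one chain.
\item The energy on $N_u(\Delta)$ is at most
$K(|l_u|+e^{-\sigma\Delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:density}, after increasing $\Delta_0$ we can apply Theorem
\ref{thm:cyl} to each piece of $N_u(\Delta_0)$. The contracted bubbles
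contribute nothing to the left hand side of \eqref{eq:cyl}, and there are
at most two other pieces. This proves (1).

If $l_u\ne0$ and $u$ is big, then $\lambda_u$ is not critical, because
critical residues do not accumulate. If $l_u=0$, a contracted bubble would
have $\partial_t\phi_u=0$ and hence zero energy, against stability. This
proves (2).

For (3), put $e:=\partial_t\phi_u+l_uV(\phi_u)$, so that
$$\tfrac12|d_{A_u}\phi_u|^2=|\partial_t\phi_u|^2
=-l_u\,\partial_tH(\phi_u)+\la e,\partial_t\phi_u\ra.$$
Integrate along a line $\theta=\text{const}$. The last term contributes at
most $Ke^{-\sigma\Delta}$ by (1). If $l_u\ne0$, the limits of $\phi_u$ on
consecutive pieces agree by (2). So the other term telescopes, and
contributes at most $|l_u|(\max H-\min H)$.
\end{proof}

\subsection{The possible limit holonomies}
The number $\epsilon(\lambda)$ depends on $\lambda$. We must therefore
know which residues can occur before we choose the auxiliary points. Pass
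to a subsequence for which the curves $C_u^{\st}$ converge, in a family
$\UUU^{\st}$. Say that smooth simple loops $\gamma_u\subset C_u^*$, given
for infinitely many $u$, {\bf shrink} if their images in $\UUU^{\st}$
converge to a point.

\begin{lemma}\label{lem:hol}
After passing to a subsequence, there is a finite set
$\Lambda=\Lambda^{-1}\subset S^1$ which contains every limit of holonomies
of $A_u$ along shrinking loops.
\end{lemma}

\begin{proof}
For each exceptional point $p$ of the limit of $C_u^{\st}$, choose circles
$\beta_u=\{|z|=r_u\}$ which avoid the nodes of $C_u$ and shrink to $p$.
Pass to a subsequence so that their holonomies have a limit $h_p$. Let
$\Lambda$ consist of $1$ and all the $h_p^{\pm1}$.

Let $\gamma_u$ shrink to an arbitrary point $p$. Let $R_u\subset C_u$ be
the preimage of a coordinate neighbourhood of $p$ of small radius $r$,
with $r$ chosen so that no $\partial R_u$ meets a node. For big $u$ it
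contains $\gamma_u$, and its area for $v_u$ is $O(r^2)$. It is a tree of
planar surfaces, so $\gamma_u$ separates it. It has two boundary circles
if $p$ is a node, and one otherwise. It contains one marked point if $p$
is marked, and none otherwise. So there are two cases. Either $\gamma_u$
alone bounds a part of $R_u$ without marked points, or $p$ is exceptional
and $\gamma_u$ bounds such a part together with $\{|z|=r\}$. The loop
$\beta_u$ is in the second case.

The holonomies at the two branches of a node of $C_u$ are inverse to each
other. By Stokes' theorem, the product of the boundary holonomies of such
a part is therefore $\exp(\pm\int F_{A_u})=1+O(r^2)$. Hence the holonomy
of $\gamma_u$ is within $O(r^2)$ of $1$, of the holonomy of $\beta_u$, or
of its inverse. Let $u\to\infty$ and then $r\to0$.
\end{proof}

\subsection{Getting a diffuse marking}
Let $\epsilon$ be the least of the finitely many numbers
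$\epsilon(\lambda)$ with $\lambda\in[0,1)$ and
$e^{2\pi\imag\lambda}\in\Lambda$. Let $\hbar:=\hbar(\epsilon)$ be given by
Corollary \ref{cor:eps}. Choose three auxiliary points on each bubble of
$C_u$ whose energy exceeds $\hbar$. These bubbles and the principal
components, with their exceptional and auxiliary points removed, are
covered by $\DD$. Apply Lemma \ref{lem:cover} to their union and the
energy measure, and add the resulting points. We obtain lists $\bw_u$ of
at most $4E_0/\hbar$ points such that
\begin{equation}\label{eq:discs}
\begin{gathered}
\text{the energy on $j(\DD_{1/20})$ is at most $\hbar$}\\
\text{for every injective holomorphic $j:\DD\to C_u^*\setminus\bw_u$.}
\end{gathered}
\end{equation}
(On the remaining bubbles this is trivially true.) Along a subsequence the
$\bw_u$ form a marking and $m_u\to m$. The marking is admissible by
\eqref{eq:leaf}, since a bubble with three auxiliary points is not
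contracted. We claim that $m(\{p\})=0$ for every $p\in C$.

Suppose that $p$ is neither a node nor in $\bx\cup\bw$. Apply
\eqref{eq:discs} to coordinate discs in the fibres near $p$. Lemma
\ref{lem:local} then bounds $|d_{A_u}\phi_u|$ on a fixed smaller disc,
along a subsequence, so $m(\{p\})=0$.

Otherwise consider the necks at $p$. Along a subsequence, and after
changing the residues by integers, $\lambda_u\to\lambda\in[0,1)$. The
circles $t=\min\{u,T_u/2\}$ in the first piece shrink. So
$e^{2\pi\imag\lambda}\in\Lambda$, by \eqref{eq:gauge} and Lemma
\ref{lem:hol}. If $\Delta_0$ is big, every point of $N_u(\Delta_0)$ is the
centre of an embedded flat unit disc in $N_u$ on which $f_u\le1$. By
\eqref{eq:discs} and Corollary \ref{cor:eps} we have
$|d_{A_u}\phi_u|\le\epsilon\le\epsilon(\lambda)$ on $N_u(\Delta_0)$. Now
Lemma \ref{lem:neck}(3) gives $m(\{p\})\le Ke^{-\sigma\Delta}$ for all big
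$\Delta$. This proves the claim, and the marking is diffuse.

\subsection{Removing superfluous points}\label{ss:minimal}
Among all diffuse markings of all subsequences, choose one with the fewest
auxiliary points. From now on we use only this marking. It is admissible
for big $u$, since otherwise \eqref{eq:leaf} would give $m$ an atom of
mass at least $\hbar_0$.

Let $S$ be a bubble of $(C,\bx)$ with fewer than three exceptional points.
We claim that $m(S)>0$. As $(C,\bx\cup\bw)$ is stable, $S$ contains an
auxiliary point. Forgetting it gives a shorter marking and a continuous
map $\UUU\to\UUU'$. The new measures converge to the image of $m$ under
this map. On $C$ the fibres of the map are single points, except possibly
for $S$. So if $m(S)=0$ the shorter marking is diffuse, against our
choice.

\subsection{The limit away from the exceptional points}
Since $m$ has no atoms, each point of $C^*$ has a neighbourhood in $\UUU$
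whose fibres are discs of energy at most $\hbar_0$ for big $u$. The
densities on these discs converge smoothly. By Lemma \ref{lem:local} and a
diagonal argument, $C^*$ has a locally finite cover by discs over which,
in suitable trivialisations, $\iota_u^*(A_u,\phi_u)$ converges smoothly.

The logarithmic derivatives of the transition functions $g^u_{jk}$ are
differences of connection forms. So we may assume that the $g^u_{jk}$
converge smoothly to a cocycle $g_{jk}$, which defines a bundle $P$. Over
a compact set, and for big $u$, $\log(g^u_{jk}/g_{jk})$ is an additive
cocycle tending to zero. A partition of unity writes it as the coboundary
of functions tending to zero. Their exponentials give isomorphisms
$\rho_u$ as in (C1).

The limit $(P,A,\phi)$ solves \eqref{eq:main} on $C^*$, and its energy
measure is $m|_{C^*}$. It satisfies the stability condition by Section
\ref{ss:minimal}. Since the finite set $C\setminus C^*$ has no mass,
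$$\int_{C_u^*}|d_{A_u}\phi_u|^2\longrightarrow m(C)
=\int_{C^*}|d_A\phi|^2.$$
The second integral in \eqref{eq:YMH} converges too, because its integrand
is bounded and $N_u(\Delta)$ has area $O(e^{-2\Delta})$ by
\eqref{eq:density}. This proves the convergence of $\YMH_c$.

\subsection{Gluing data and chains}
Let $p$ be an exceptional point of $C$. Passing to a subsequence, assume
that $\lambda_u=\lambda+l_u\to\lambda$, that $\vartheta_u\to\vartheta$ if
$p$ is a node, and that the $l_u$ are all positive, all negative or all
zero. As $m(\{p\})=0$, there is $\Delta_0$ such that the energy on
$N_u(\Delta_0-1)$ is at most $\hbar(\epsilon(\lambda))$, and $f_u\le1$
there, for big $u$. By Corollary \ref{cor:eps}, Lemma \ref{lem:neck}
applies.

Together with (C1), this bounds $|d_{A_u}\phi_u|$ on all of $N_u$, so
\eqref{eq:gauge} holds uniformly in $u$. On a branch of $C$ at $p$,
compare the balanced trivialisation of $P_u$, through $\rho_u$, with a
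fixed trivialisation of $P$. By (C1) and \eqref{eq:gauge} the two
connection forms of $A_u$ are bounded in $C^1_{\rm loc}$. So the gauge
transformations relating them converge in $C^1_{\rm loc}$ along a
subsequence. The limit trivialisation of $P$ is balanced, by
\eqref{eq:gauge}. In it $A_y=d+\imag\lambda\,d\theta$ and, at a node,
$A_{y'}=d-\imag\lambda\,d\theta'$. Hence the map
$\theta'=\vartheta-\theta$, lifted by the identity, defines gluing data,
and (C2) holds.

Put $\Delta_u:=\min\{|l_u|^{-1/2},T_u/4\}$, or $\Delta_u:=u$ if both terms
are infinite. Then $\Delta_u\to\infty$ and $l_u\Delta_u\to0$. Lemma
\ref{lem:neck}(1) gives (C3b). It also gives, for
$\Delta\le t\le\Delta_u$,
$$\dist\bigl(e^{\imag\lambda\theta}\phi_u(t,\theta),
\phi_u(\Delta,0)\bigr)\le K(|l_u|\Delta_u+e^{-\sigma\Delta}),$$
and the same at the other end of the neck if $p$ is a node. This proves
(C3a). Moreover $\phi_u(\Delta,0)\to\phi(\Delta,0)$ as $u\to\infty$, and
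$\phi(\Delta,0)\to\phi_y(0)$ as $\Delta\to\infty$. So the initial point of
$\Gamma_u:=\Gamma_u(\Delta_u)$ tends to $\phi_y(0)$. At a node its final
point likewise tends to $\phi_{y'}(\vartheta)$.

Let $\eta_u:=Ke^{-\sigma\Delta_u}$. We claim that $\Gamma_u$ or its
reverse is $\eta_u$-descending. If $l_u\ne0$, the inserted chains are
degenerate by Lemma \ref{lem:neck}(2), and we take $\beta=|l_u|$ in the
parameter $\pm t$. If $l_u=0$, there is at most one inserted chain, and
the rest of $\Gamma_u$ has length at most $\eta_u$, so there we take
$\beta=0$. By Theorem \ref{thm:paths} a subsequence of $\Gamma_u$
converges to a chain $\TTT$. This is (C3c).

It remains to see that $e^{-\imag\lambda\theta}\TTT$ is a family of chains
of the required kind. It has the right initial point and, at a node, the
right final point. It lies in $X^\lambda$: on the pieces of the neck use
\eqref{eq:cyl} with $\theta=2\pi$, and note that a nondegenerate inserted
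chain lies in $X^{\lambda_u}=X^\lambda$. At a generic marked point each
$\Gamma_u$ ends in $F$, so $\TTT$ does too. At a critical marked point all
the $\lambda_u$ are critical, so $l_u=0$ and $\lambda$ is critical. In
that case the length of $\Gamma_u$ tends to zero and $\TTT$ is degenerate.

Doing this at each exceptional point, we obtain a $c$-stable twisted
holomorphic map $\CCC$ with $[\CCC_u]\to[\CCC]$.

\subsection{The case of smooth curves}\label{ss:compare}
Suppose that the $C_u$ are smooth and their chains are degenerate. We
verify the conditions of \cite[\S6.5]{MT}. Conditions (1)--(4) there
follow from the convergence of the curves, (C1) and (C2), because parallel
transport along a neck is the identity in a balanced trivialisation.

If $\TTT$ is degenerate, conditions (5) and (6) ask that the diameter of
$\phi_u(N_u(\Delta))$ tend to zero. We understand this with $u\to\infty$
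and then $\Delta\to\infty$, and in $X/S^1$, since no trivialisation is
specified. It follows from (C3). When $\TTT\in F$, the same then holds for
the diameter in $X$ in any trivialisation.

If $\TTT$ is not degenerate then $l_u\ne0$, since otherwise the length of
$\Gamma_u$ would tend to zero. Take $N_u(\Delta_u)$ for the cylinder $M_u$
of \cite{MT}, and put $\psi_u(s):=\phi_u(s/l_u,0)$. Beyond (C3), one must
divide the domain of $\psi_u$, for each small $\delta$, into intervals of
two kinds \cite[\S6.1]{MT}. As $u\to\infty$ and then $\delta\to0$, the
images of those of the first kind must shrink to the points of
$\TTT\cap F$, and the images of those of the second kind must approach the
gradient segments of $\TTT$. On the latter intervals, the uniform distance
from $\psi_u$ to the integral curve of $-V$ through any one of its points
must tend to zero as $u\to\infty$.

Cut $\TTT$ at arc length $\delta$ from each point of $\TTT\cap F$, and cut
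the domain of $\psi_u$ at the corresponding parameters given by (C3c).
Only the last requirement needs proof. On an interval of the second kind
$|V(\psi_u)|$ is bounded below. Also
$\int|\psi_u'+V(\psi_u)|\,ds\to0$ by (C3b), and the length of the path
$\psi_u$ is bounded by Theorem \ref{thm:paths}. So the interval has
bounded length, and Gronwall's inequality gives the requirement.

Finally, at a marked point \cite{MT} makes $a$ constant on
$\{t=\Delta_u\}$ rather than at infinity. Here $\Delta_u=|l_u|^{-1/2}$. By
\eqref{eq:gauge}, this changes $l_u$ by $O(e^{-\Delta_u})=o(l_u)$, and it
changes the trivialisation by a factor tending uniformly to $1$. Neither
change affects the argument. The proof of Theorem \ref{thm:main} is
complete. \qed

\begin{remark}
The bound on the number of bubbles \cite[Theorem 8.1]{MT} is now a
consequence. Along a convergent subsequence the curves $\ov C_u$ have a
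bounded number of components. The contracted bubbles in a neck are
consecutive nonconstant gradient lines with the same direction, so their
number is less than that of the critical values of $H$.
\end{remark}

\section{Cylinders with arbitrary residue}\label{s:cyl}

In this section we prove Theorem \ref{thm:cyl}. We use the Euclidean
structure of $\EE$, and $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to
$L^2(S^1,\EE)$ at a fixed $t$. We assume $\epsilon\le1$. The constants $K$
depend only on $X$, $c$ and $\lambda$.

\subsection{The angular derivative}
Put
$$D:=\partial_\theta+\lambda W,\qquad \xi:=D\phi,\qquad
b:=a-\lambda-l.$$
By \eqref{eq:gauge},
$|b|+|\partial_\theta b|+|\kappa|\le Ke^{-\tau}$. Since
$\nabla_\theta\phi=\xi+(l+b)W\phi$, the function $\xi$ is bounded, and the
first equation in \eqref{eq:pair} reads
\begin{equation}\label{eq:first}
\partial_t\phi+lV(\phi)=-I\xi-bV(\phi).
\end{equation}
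So it suffices to estimate $\xi$.

The operator $D$ is skew and is diagonalised by Fourier series. Its
eigenvalues are $\imag(k+q\lambda)$, with $k\in\ZZ$ and $\imag q$ an
eigenvalue of $W$. They form a finite union of translates of $\imag\ZZ$.
Choose $\sigma\in(0,1]$ so that the nonzero ones have modulus at least
$3\sigma$. As $\xi$ lies in the image of $D$, it has no component in the
kernel. Hence, whether or not $\lambda$ is critical,
\begin{equation}\label{eq:gap}
\|D\xi\|\ge3\sigma\|\xi\|.
\end{equation}

\subsection{A differential inequality}
We have
$\nabla_\theta^2\phi=D\xi+2(l+b)W\xi+(l+b)^2W^2\phi
+(\partial_\theta b)W\phi$. So \eqref{eq:second} becomes
$$\partial_t^2\phi+D\xi=G+R,\qquad
G:=Q(\phi,\partial_t\phi)-2lW\xi-l^2W^2\phi,\qquad |R|\le Ke^{-\tau}.$$
The chain rule gives
$D(Q(\phi,\partial_t\phi))=dQ(\xi,\partial_t\xi)$. Since $Q$ is quadratic
in its second argument, and $|\partial_t\phi|+|l|\le K\epsilon$, we get
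$$|DG|\le K\epsilon\,(|\xi|+|\partial_t\xi|+|D\xi|).$$
Let $\Theta(t):=\|\xi\|^2$. Integrating by parts on the circle,
\begin{align*}
\tfrac12\Theta''&=\|\partial_t\xi\|^2-\la D\xi,\partial_t^2\phi\ra\\
&=\|\partial_t\xi\|^2+\|D\xi\|^2+\la\xi,DG\ra-\la D\xi,R\ra.
\end{align*}
By \eqref{eq:gap} we can fix $\epsilon$ so small that
$|\la\xi,DG\ra|\le\frac14(\|\partial_t\xi\|^2+\|D\xi\|^2)$. Also
$|\la D\xi,R\ra|\le\frac14\|D\xi\|^2+\|R\|^2$. Therefore
\begin{equation}\label{eq:convex}
\Theta''\ge\|D\xi\|^2-Ke^{-2\tau}\ge9\sigma^2\Theta-Ke^{-2\tau}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:cyl}}
Let $h(t):=\sum_{s\in\partial J}e^{-2\sigma|t-s|}$. Then
$h''=4\sigma^2h$ and $e^{-2\tau}\le h\le2e^{-2\sigma\tau}$. For a big
constant $M$, the bounded function $Y:=\Theta-Mh$ is nonpositive on
$\partial J$, and it satisfies $Y''\ge9\sigma^2Y$ by \eqref{eq:convex}. On
a component of $\{Y>0\}$ it would be positive, bounded and strictly
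convex, and zero at any finite endpoint. No such function exists. Hence
$$\Theta\le Ke^{-2\sigma\tau}.$$
If $J=\RR$, then $\xi=0$ and $b=0$, and we are done. In general,
$\partial_\theta(e^{\imag\lambda\theta}\phi)=e^{\imag\lambda\theta}\xi$,
so this bounds the first term of \eqref{eq:cyl}.

For the second term, let $\tau(t_0)\ge1$. Multiply the first inequality of
\eqref{eq:convex} by a translate of a fixed nonnegative cutoff function,
supported in $[t_0-1,t_0+1]$ and equal to $1$ on
$[t_0-\frac12,t_0+\frac12]$. Two integrations by parts give
$$\int_{t_0-1/2}^{t_0+1/2}\|D\xi\|^2\,dt\le Ke^{-2\sigma\tau(t_0)}.$$
We have $\sup_\theta|\xi|\le K(\|\xi\|+\|D\xi\|)\le K\|D\xi\|$. Apply the
Cauchy--Schwarz inequality on each unit interval and sum the geometric
series. This yields
$\int_{\tau\ge\Delta}\sup_\theta|\xi|\,dt\le Ke^{-\sigma\Delta}$. By
\eqref{eq:first} and the bound on $b$, the theorem follows. \qed

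\section{The length of approximate gradient lines}\label{s:paths}

In this section norms and lengths refer to the Riemannian metric of $X$.
Theorem \ref{thm:paths} rests on the following lemma, which is proved in
Section \ref{ss:L}.

\begin{lemma}\label{lem:L}
There is a Lipschitz function $L:X\to\RR$ which takes finitely many values
on $F$, is smooth on $X\setminus F$, and satisfies $dL(V)\ge|V|$ there.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:paths}}
Let $\gamma$ be $\eta$-descending. Outside a finite set $L\circ\gamma$ is
locally Lipschitz, and almost everywhere
$$(L\circ\gamma)'\le-\beta|V(\gamma)|+K|e|\le-|\gamma'|+(K+1)|e|.$$
This holds also where $\gamma\in F$, since there $\gamma'=e$. Integrating,
and using the continuity of $L\circ\gamma$, we obtain
\begin{equation}\label{eq:length}
\length(\gamma|_{[s,s']})\le L(\gamma(s))-L(\gamma(s'))+K\eta.
\end{equation}

So the lengths of the $\gamma_u$ are bounded. Parametrise these paths by
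arc length. By the Arzel\`a--Ascoli theorem, along a subsequence the
lengths converge to some $\ell$ and the paths converge to a path
$\gamma:[0,\ell]\to X$. If $\ell=0$, this is a degenerate chain. In any
case \eqref{eq:length} gives
$$s'-s\le L(\gamma(s))-L(\gamma(s'))\qquad\text{for }s<s'.$$
Thus $L\circ\gamma$ is injective. Since $L(F)$ is finite, $\gamma$ meets
$F$ only finitely many times.

Away from $F$ put $U:=V/|V|$. We have
$\bigl||\gamma_u'|-\beta_u|V|\bigr|\le|e_u|$, and hence
$\bigl|\gamma_u'+|\gamma_u'|\,U\bigr|\le2|e_u|$. Let $[s,s']$ be an
interval in $(0,\ell)$ on which $\gamma$ avoids $F$. For big $u$ we get,
in the arc length parameter and in $\EE$,
$$\Bigl|\gamma_u(s')-\gamma_u(s)+\int_s^{s'}U(\gamma_u)\Bigr|
\le K\eta_u.$$
In the limit $\gamma'=-U(\gamma)$ outside $\gamma^{-1}(F)$. So $\gamma$ is
a descending chain. \qed

\subsection{Proof of Lemma \ref{lem:L}}\label{ss:L}
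Let $\HHH:=\nabla V$ be the Hessian of $H$. The function $H$ is
Morse--Bott: $F$ is a compact submanifold, and $\ker\HHH_p=T_pF$ for
$p\in F$. (This goes back to \cite{Fr}, and holds because the action is
linear in exponential coordinates at $p$.) At the point $\exp_p\zeta$,
with $\zeta$ normal to $F$, we have $V=\HHH_p\zeta+O(|\zeta|^2)$ and
$\HHH V=\HHH_p^2\zeta+O(|\zeta|^2)$. Hence there is $k>0$ such that
$|\HHH V|^2\ge k|V|^2$ near $F$.

Let $L_0$ be the derivative of $|V|$ along $V$, extended by zero on $F$:
$$L_0:=\frac{\la\HHH V,V\ra}{|V|}.$$
It is Lipschitz, because $\zeta\mapsto\la\HHH\zeta,\zeta\ra/|\zeta|$ is a
function on $TX$ which is smooth off the zero section and homogeneous of
degree one. Using $\nabla_VV=\HHH V$ and $|L_0|\le|\HHH V|$, we compute on
$X\setminus F$
$$dL_0(V)=\frac{\la(\nabla_V\HHH)V,V\ra+2|\HHH V|^2-L_0^2}{|V|}
\ge\frac{|\HHH V|^2}{|V|}-K|V|^2.$$
So $dL_0(V)\ge k|V|-K|V|^2$ near $F$. Away from $F$ the function $|V|$ is
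bounded below, so after increasing $K$ this holds on all of
$X\setminus F$. Since $dH(V)=|V|^2$ and $H(F)$ is finite, the function
$L:=(L_0+KH)/k$ has the required properties. \qed

\section{Choosing the auxiliary points}\label{s:cover}

In this section we prove Lemma \ref{lem:cover}.

\subsection{Selecting the balls}
Give $\Sigma$ its complete hyperbolic metric. Call an open metric ball
{\bf heavy} if its mass exceeds $\hbar$. The radii of heavy balls are
bounded below, because $m$ is finite and has continuous density. Choose
heavy balls $B_1,B_2,\dots$ for as long as possible, as follows. The ball
$B_k$ is disjoint from the previous ones, and its radius is less than
twice the infimum of the radii of the heavy balls with that property. The
process stops after at most $m(\Sigma)/\hbar$ steps. Let $\bw$ be the set
of centres.

Any heavy ball $B(p,s)$ meets some $B_k$. For the first such $k$ it was a
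candidate at step $k$, so the radius of $B_k$ is less than $2s$. Hence
\begin{equation}\label{eq:vitali}
B(p,3s)\cap\bw=\emptyset\quad\Longrightarrow\quad m(B(p,s))\le\hbar.
\end{equation}

\subsection{Proof of Lemma \ref{lem:cover}}
Let $j:\DD\to\Sigma\setminus\bw$ be injective and holomorphic, and put
$p:=j(0)$. Lift $j$ to the universal cover, obtaining an injective map
$\tilde\jmath:\DD\to\DD$ with $\tilde\jmath(0)=0$. Let
$r:=|\tilde\jmath\,'(0)|\le1$. Koebe's theorems \cite[Chapter 2]{Du} state
that
$$\tilde\jmath(\DD)\supset\DD_{r/4},\qquad
|\tilde\jmath(z)|\le\frac{r|z|}{(1-|z|)^2}.$$
The second inequality gives $\tilde\jmath(\DD_{1/20})\subset\DD_{r/16}$.
Let $s$ be the hyperbolic radius of $\DD_{r/16}$. That of $\DD_{r/4}$ is
at least $4s$, by the convexity of $\operatorname{artanh}$ on $[0,1)$.
Projecting to $\Sigma$, we find
$$j(\DD_{1/20})\subset B(p,s),\qquad
B(p,3s)\subset j(\DD)\subset\Sigma\setminus\bw.$$
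The lemma now follows from \eqref{eq:vitali}. \qed

\end{document}
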